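# A short proof that every separable reflexive space is a quotient of a reflexive hereditarily indecomposable space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros and Raikoftsalis proved that every separable reflexive Banach space is a quotient of a reflexive hereditarily indecomposable space, and hence embeds in a reflexive indecomposable space. We give a short proof. The new step is an elementary construction of strictly singular maps between reflexive spaces. The required space is an inverse limit along a sequence of such maps. Beyond textbook facts, the proof uses only the Davis–Figiel–Johnson–Pełczyński lemma.

## 1. Introduction

All spaces are real. An infinite-dimensional Banach space is *indecomposable* if it is not the topological direct sum of two infinite-dimensional closed subspaces. It is *hereditarily indecomposable* (HI) if all its infinite-dimensional closed subspaces are indecomposable. An operator is *strictly singular* if it is not bounded below on any infinite-dimensional subspace.

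**Theorem** (Argyros–Raikoftsalis [AR, Theorems I and III]). *Let $X$ be a separable reflexive Banach space.*

*(a) $X$ is a quotient of a separable reflexive HI space.*

*(b) $X$ is isomorphic to a subspace of a separable reflexive indecomposable space.*

*(c) For $1<p<\infty$, $X$ is a quotient of a separable reflexive space in which every infinite-dimensional closed subspace contains a copy of $\ell_p$ complemented in the whole space. Also, $X$ is a quotient of a separable $c_0$-saturated space.*

### Previous work

Gowers and Maurey [GM] constructed the first HI space. Argyros and Felouzis [AF] obtained HI spaces with prescribed quotients, such as $L_p$ for $1<p<\infty$, by interpolating along thin sets. Argyros and Tolias [ATol] showed that every separable space not containing $\ell_1$ is a quotient of an HI space, but their method does not preserve reflexivity.

The only proof of the Theorem that I know of is the 45-page original [AR]. It first reduces to spaces with a basis by Zippin's theorem. It then builds four spaces:

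1. a space on a tree;
2. an interpolation space;
3. a Tsirelson-type extension of transfinite order, in which a certain set is proved to be thin;
4. an HI interpolation space, whose analysis quotes the "basic inequality" from [ATod].

### What is new

Let $K$ be a compact metric space. A *reflexive function space* on $K$ is a reflexive Banach space that is a linear subspace of $C(K)$, with continuous inclusion. The new ingredient is the following.

**Proposition A.** *Every reflexive function space $E$ on $K$ is continuously included in a reflexive function space $F$ on $K$ such that the restriction map $F^*\to E^*$ is strictly singular.*

The idea is this. If $k$ vectors of $E^*$ have lower $\ell_1$-constant $\rho_k$, we add functions that force suitable lifts of these vectors to have lower $\ell_1$-constant at least a fixed multiple of $\sqrt{\rho_k}$. Since $\rho_k\to0$, the lifts cannot be equivalent to the original vectors.

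The second new point is that strict singularity is enough, provided that one iterates Proposition A and takes an inverse limit. This removes Zippin's theorem, the tree space, the ordinal index, the Schreier families, the Tsirelson extension and thin sets from the proof.

We take the inverse limit inside an HI sum of the kind introduced in [AF]. Such sums are known, but Section 3 constructs one in full. A direct induction there replaces the usual auxiliary space, tree analyses and basic inequality.

Sections 2–4 prove the Theorem. The last section of [AR] also states (a) with a bimonotone Schauder basis. Section 5 is a supplement giving that refinement.

### The one tool

We use [DFJP, Lemma 1] in the following form. Let $W\subset C(K)$ be convex, symmetric and weakly compact, and let $|\cdot|_n$ be the gauge of $2^nW+2^{-n}B_{C(K)}$. Then
$$F(W)=\Big\{f\in C(K):\ \|f\|^2:=\sum_{n\ge1}|f|_n^2<\infty\Big\}$$
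is a reflexive function space whose unit ball contains $W$.

By Hahn–Banach, every $y\in B_{F(W)^*}$ can be written as $y(f)=\sum_n\lambda_n(f)$, where the measure $\lambda_n$ is bounded by $1$ on $2^nW+2^{-n}B_{C(K)}$. For every $N$, the measure $\mu=\sum_{n\le N}\lambda_n$ therefore satisfies
$$\|\mu\|\le 2^{N+1},\qquad |y(f)-\mu(f)|\le2^{-N}\quad(f\in W).\tag{1}$$

## 2. Proof of Proposition A

Fix a dense sequence $(t_i)$ in $K$. The evaluations at the $t_i$ separate the points of any reflexive function space, so they span a dense subspace of its dual. Hence such a space and its dual are separable. Moreover, a bounded sequence in the space is weakly null as soon as it tends to $0$ at every $t_i$.

We may assume $\|g\|_\infty\le\|g\|_E$. Fix a dense sequence $(u_p)$ in $B_{E^*}$, and put
$$V_p=\{g\in B_E:\ |g(t_i)|\le 1/p\ \text{ for } i\le p\},\qquad \omega_p(t)=\sup_{g\in V_p}|g(t)|.$$
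The sets $V_p$ decrease, and any sequence $g_p\in V_p$ is weakly null. Thus $\omega_p(t)\to0$ for every $t\in K$.

### Step 1. The new functions

Call a sequence $(p_n,g_n)_{n\ge1}$ *admissible* if $p_1<p_2<\cdots$ are positive integers, $g_1\in B_E$, and $g_{n+1}\in V_{p_n}$ for all $n$. For such a sequence put $M_0=0$ and
$$M_n=\max(|g_1|,\dots,|g_n|),\qquad f_n=\operatorname{sgn}(g_n)\,(|g_n|-M_{n-1})^+,$$
$$\rho_n=\min\Big\{\Big\|\sum_{i\le n}a_iu_{p_i}\Big\|:\ \sum_{i\le n}|a_i|=1\Big\}.$$
We have $1\ge\rho_n\downarrow0$, because $E^*$ does not contain $\ell_1$.

The value $f_n(t)$ depends continuously on $g_1(t),\dots,g_n(t)$, so $f_n\in C(K)$. Also
$$|f_n|=M_n-M_{n-1}\le|g_n|,\qquad |f_n-g_n|\le M_{n-1}.\tag{2}$$
Since $g_{n+1}\in V_n$, telescoping gives
$$\sum_n|f_n|\le1,\qquad \sum_{n>r}|f_n|\le\sup_{n>r}|g_n|\le\omega_r\quad(r\ge1).\tag{3}$$

Let $D$ be the set of all finite sums $\sum c_nf_n$, over all admissible sequences, in which
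$$|c_n|\le1\ \text{ for all } n,\qquad |c_n|\le\sqrt{\rho_n}\ \text{ for all but at most one } n.$$
Then $D$ is a symmetric subset of $B_{C(K)}$ containing every $f_n$. It contains $B_E$, because $f_1=g_1$.

### Step 2. The set $D$ is relatively weakly compact

Take a sequence $h^m=\sum_nc_n^mf_n^m$ in $D$, arising from admissible sequences $(p^m_n,g^m_n)_n$. Pass to a subsequence so that, for each $n$, as $m\to\infty$,
$$c_n^m\to c_n,\qquad g_n^m\to g_n\ \text{weakly in } E,\qquad p_n^m\to p_n\in\mathbb N\cup\{\infty\}.$$
Define $f_n$ from $(g_n)$ by the formula of Step 1. Then $f_n^m\to f_n$ pointwise. The bounds (3) hold for every $m$ and pass to the limit. Since $\omega_r\to0$ pointwise, it follows that
$$h^m\to h:=\sum_nc_nf_n\quad\text{pointwise on } K.$$

We claim that $h$ is continuous. There are two cases.

* Some $p_r$ is infinite. For $n>r$ we have $g_n^m\in V_{p_r^m}$, so $g_n=0$. Then $h$ is a finite sum.
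* All $p_n$ are finite. Then $(p_n,g_n)$ is admissible, and for each $n$ we have $\rho_n^m=\rho_n$ for large $m$. Hence $|c_n|\le\sqrt{\rho_n}$ for all but at most one $n$. So $c_n\to0$, and the series converges uniformly by (3).

By dominated convergence, $h^m\to h$ weakly in $C(K)$. By the theorems of Eberlein and Krein, $W=\overline{\operatorname{conv}}\,D$ is weakly compact.

Put $F=F(W)$. Then $B_E\subset W\subset B_F$, so the restriction map $Q:F^*\to E^*$ has norm at most $1$.

### Step 3. The map $Q$ is strictly singular

Suppose not. Then there are $\varepsilon>0$ and a normalized basic sequence $(y_n)$ in $F^*$ with $\|Qy\|\ge12\varepsilon\|y\|$ on its span. By reflexivity, $(y_n)$ is weakly null.

Choose $h_n\in B_E$ with $y_n(h_n)\ge12\varepsilon$. After passing to a subsequence, $h_n\to h$ weakly, and the weakly null sequence $g_n=(h_n-h)/2\in B_E$ satisfies
$$y_n(g_n)\ge5\varepsilon.$$

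By (1), there is a bounded sequence of measures $\mu_n$ with $|y_n-\mu_n|\le\varepsilon$ on $W$. We may assume that the total variation measures $|\mu_n|$ converge weak\* to a measure $\nu$. Since $\int|g_i|\,d\nu\to0$, a further subsequence satisfies
$$\int|g_i|\,d|\mu_n|\le2^{-i}\varepsilon\qquad(i<n).\tag{4}$$
All these properties pass to subsequences.

We now select one last subsequence, again written $(y_n,g_n,\mu_n)$, together with integers $p_n$. We require that $(p_n,g_n)$ be admissible and that
$$|y_n(f_i)|,\ |y_i(f_n)|\le2^{-n}\varepsilon\quad(i<n),\qquad \|u_{p_n}-Qy_n\|\le2^{-n}\eta.\tag{5}$$
Here $\eta>0$ is fixed in advance. It is so small that, by the principle of small perturbations, $(u_{p_n})$ is equivalent to $(Qy_n)$, and hence to $(y_n)$.

Suppose the first $n-1$ terms have been selected, and let the candidate for $(y_n,g_n,\mu_n)$ run along the sequence. Eventually $g_n\in V_{p_{n-1}}$. The resulting function $f_n$ then lies in $D\subset B_F$, since an admissible sequence can be continued by zeros. By (2), these candidates for $f_n$ tend to $0$ pointwise, hence weakly in $F$. The candidates for $y_n$ also tend to $0$ weakly. So a sufficiently late candidate satisfies the first part of (5). We then choose $p_n>p_{n-1}$ to satisfy the second part.

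By (2) and (4), $|\mu_n(f_n-g_n)|\le\varepsilon$. Since $f_n,g_n\in W$,
$$y_n(f_n)\ge\mu_n(f_n)-\varepsilon\ge\mu_n(g_n)-2\varepsilon\ge y_n(g_n)-3\varepsilon\ge2\varepsilon.$$
On the other hand, (5) gives $\sum_{i\ne n}|y_n(f_i)|\le n2^{-n}\varepsilon\le\varepsilon$.

Let $\sum_{n\le k}|a_n|=1$. The function $\sqrt{\rho_k}\sum_{n\le k}\operatorname{sgn}(a_n)f_n$ belongs to $D\subset B_F$. Testing against it gives
$$\Big\|\sum_{n\le k}a_ny_n\Big\|\ge\varepsilon\sqrt{\rho_k}.$$
As $(u_{p_n})$ is equivalent to $(y_n)$, we have $\rho_k>0$ and $\rho_k\ge c\sqrt{\rho_k}$, with $c>0$ independent of $k$. Thus $\rho_k\ge c^2$ for all $k$, contradicting $\rho_k\to0$. ∎

## 3. An HI sum

Let $X_1,X_2,\dots$ be separable reflexive spaces. In this section, *vectors* are finitely supported sequences $x=(x(n))$ with $x(n)\in X_n$. *Functionals* are finitely supported sequences $f=(f(n))$ with $f(n)\in X_n^*$.

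We write $Ix$ and $If$ for restrictions to an interval $I\subset\mathbb N$, and $P_n$ for restriction to $[1,n]$. The smallest interval containing the support of $x$ is $\operatorname{ran}x$. For nonzero $x,y$, the notation $x<y$ means $\max\operatorname{ran}x<\min\operatorname{ran}y$, and likewise for functionals. A *block subspace* is the linear span of a *block sequence* $v_1<v_2<\cdots$.

**Proposition B** (cf. [AF]). *There is a norm on the vectors with the following properties.*

*(i) $\max_n\|x(n)\|\le\|x\|\le\sum_n\|x(n)\|$, and $\|Ix\|\le\|x\|$ for all intervals $I$.*

*(ii) The completion $\mathfrak X$ is reflexive.*

*(iii) For all block subspaces $U,V$ and all $\varepsilon>0$, there are $u\in U$ and $v\in V$ with $\|u-v\|<\varepsilon\|u+v\|$.*

The construction follows the usual scheme. It combines the averages of Schlumprecht [S] and Gowers–Maurey [GM], the coding of Maurey–Rosenthal [MR], and the weights of Argyros–Deliyanni [AD]. See [ATod] or [AMM] for the standard treatment.

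### The norm

Put
$$m_j=2^{2^j},\qquad n_0=1,\qquad n_j=m_{j+1}(3n_{j-1})^{m_{j+1}}\quad(j\ge1).$$
Note that $n_j\ge m_{j+1}=m_j^2$.

Choose countable dense symmetric sets $G_n\subset B_{X_n^*}$, viewed as functionals supported at $n$. There are countably many tuples $(j,f_1,\dots,f_k)$ with $j\ge1$, $k\ge0$ and all $f_l$ in the rational span of $\bigcup G_n$. Fix an injection $\sigma$ from these tuples into the even positive integers, with $\sigma(j,\dots)\ge n_j$. In particular,
$$\sigma(j,\dots)>j,\qquad m_{\sigma(j,\dots)}\ge n_j^2.$$

Let $G$ be the smallest set of functionals that contains $\bigcup G_n$ and obeys the following two rules.

* **Even rule.** Let $j$ be even, let $0\le d\le n_j$, and let $f_1<\dots<f_d$ be in $G$. Then $m_j^{-1}\sum f_l$ is in $G$, and is said to have *type $j$*.
* **Odd rule.** Let $j$ be odd, and let $f_1<\dots<f_{n_j}$ be in $G$, with each $f_l$ of type $\sigma(j,f_1,\dots,f_{l-1})$. Then for every interval $I$, the functionals $\pm m_j^{-1}I\sum f_l$ are in $G$, and are said to have *type $j$*.

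A functional may have several types. Every element of $G\setminus\bigcup G_n$ has at least one.

By induction, $G$ and each type are closed under change of sign and restriction to intervals. Hence every functional of type $i$ has the form
$$f=m_i^{-1}(f_1+\dots+f_d),\qquad f_1<\dots<f_d\ \text{in } G,\quad d\le n_i.\tag{6}$$
Also by induction, all coordinates of elements of $G$ have norm at most $1$. For type $i$, they therefore have norm at most $1/m_i$.

Define $\|x\|=\sup_{f\in G}f(x)$. Then (i) holds, so we may regard the elements of $\mathfrak X$ as sequences. The even rule gives
$$\|x\|\ge m_j^{-1}\sum_{k\le d}\|I_kx\|\qquad(j\text{ even},\ d\le n_j,\ I_1<\dots<I_d).\tag{7}$$

### Three lemmas

For a finite sequence $(x_k)$ and an interval $J$ of its indices, write $x_J=\sum_{k\in J}x_k$.

**Lemma 1.** *Let $x_1<\dots<x_{n_j}$ have norm at most $1$, and let $\theta\ge1/m_{j+1}$. Suppose that*
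$$|f(x_J)|\le2+\theta|J|$$
*for all intervals $J$ and all $f$ of type at least $j$. Then $x=\sum x_k$ satisfies $\|x\|\le3\theta n_j$. Moreover, $|f(x)|\le3\theta n_j/m_i$ for all $f$ of type $i<j$.*

*Proof.* Put $L=3n_{j-1}$. We show by induction on $s\ge0$ that
$$\|x_J\|\le L^s+(\theta+2^{-s})|J|\quad\text{for all intervals } J.\tag{8}$$
For $s=0$ this follows from the triangle inequality.

Assume (8) for $s$, and let $f$ have type $i<j$. Write $f$ as in (6). The sets
$$J_l=\{k\in J:\operatorname{ran}x_k\subset\operatorname{ran}f_l\}$$
are disjoint intervals. At most two further $k\in J$ have $f_l(x_k)\neq0$, so $|f_l(x_J)|\le\|x_{J_l}\|+2$. Summing over $l\le d\le n_{j-1}$ gives
$$|f(x_J)|\le m_i^{-1}\big(L^{s+1}+(\theta+2^{-s})|J|\big).\tag{9}$$
Since $m_i\ge2$, this is at most the right side of (8) for $s+1$. The same bound holds for types at least $j$, by hypothesis. It also holds for $f\in\bigcup G_n$, where $|f(x_J)|\le1$. This proves (8), and with it (9), for all $s$.

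Finally, take $s=m_{j+1}-1$ in (8) and (9). Then $2^{-s}\le\theta$ and $L^{s+1}=n_j/m_{j+1}\le\theta n_j$, and both assertions follow. ∎

An *$N$-average* is a vector $a=N^{-1}(v_1+\dots+v_N)$ with $v_1<\dots<v_N$ of norm at most $1$. Counting as in the last proof, we get
$$|f(a)|\le\frac{N+2n_i}{Nm_i}\le\frac3{m_i}\qquad\text{if $f$ has type $i$ and } n_i\le N.\tag{10}$$

**Lemma 2.** *Let $a_1<a_2<\cdots$, where $a_N$ is an $N$-average, and let $j\ge1$. There are terms $x_1<\dots<x_{n_j}$ of this sequence such that $x=(m_j/n_j)\sum x_k$ satisfies*
$$\|x\|\le9,\qquad |f(x)|\le9/m_{\min(i,j)}\quad\text{for all $f$ of type } i\ne j.$$

*Proof.* Choose $i_1<i_2<\cdots$ and $x_k=a_{n_{i_k}}$ so that $m_{i_{k+1}}\ge n_j\sum_n\|x_k(n)\|$.

Let $f$ have type $i$. If $i\le i_k$, then $|f(x_k)|\le3/m_i$ by (10). If $i\ge i_{k+1}$, then $|f(x_k)|\le1/n_j$ by the bound on the coordinates of $f$. At most one $k$ falls under neither case. Therefore
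$$|f(x_J)|\le2+3|J|/m_i\qquad(J\subset[1,n_j]).$$
For $i>j$, this gives $|f(x)|\le2m_j/n_j+3m_j/m_{j+1}\le5/m_j$. The other assertions follow from Lemma 1 with $\theta=3/m_j$. ∎

**Lemma 3.** *Let $V$ be a block subspace and let $j$ be even. There are $x\in V$ and $f$ of type $j$ such that $\operatorname{ran}f\subset\operatorname{ran}x$ and*
$$f(x)=\tfrac1{18},\qquad\|x\|\le1,\qquad|g(x)|\le1/m_{\min(i,j)}\quad\text{for all $g$ of type } i\ne j.$$

*Proof.* For every $N$, the space $V$ contains an $N$-average of norm greater than $1/2$. Otherwise, by induction on $s$, every sum of $N^s$ successive unit vectors of $V$ has norm at most $(N/2)^s$. Take an even $i$ with $n_{i-1}\ge N$, and put $s=m_i$. Then $N^s\le n_i$, so (7) gives $N^s/m_i\le(N/2)^s$. This says $2^{m_i}\le m_i$, which is false.

Applying this to tails of $V$, we get $N$-averages $a_N\in V$ of norm greater than $1/2$, with $a_1<a_2<\cdots$. Take $x_k$ and $x$ from Lemma 2. Choose $f_k\in G$ with $\operatorname{ran}f_k\subset\operatorname{ran}x_k$ and $f_k(x_k)>1/2$. Then $f=m_j^{-1}\sum f_k$ has type $j$, and $f(x)>1/2$. Replace $x$ by $x/(18f(x))$. ∎

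### Proof of (ii)

First, $\phi\circ P_n\to\phi$ in norm for every $\phi\in\mathfrak X^*$. Otherwise there are $\varepsilon>0$ and a block sequence $(v_k)$ in the unit ball with $\phi(v_k)\ge\varepsilon$. Apply Lemma 2 to averages of the $v_k$. For every $j$, we obtain $x$ with $\|x\|\le9$ and $\phi(x)\ge\varepsilon m_j$, which is impossible.

Second, a sequence $x=(x(n))$ with $\sup_n\|P_nx\|<\infty$ belongs to $\mathfrak X$. Otherwise there are $\varepsilon>0$ and intervals $I_1<I_2<\cdots$ with $\|I_kx\|\ge\varepsilon$. Then (7) gives $\sup_n\|P_nx\|\ge\varepsilon n_j/m_j$ for every even $j$, which is impossible.

Any bounded sequence in $\mathfrak X$ has a subsequence that converges weakly in each coordinate. The limit lies in $\mathfrak X$ by the second fact. The subsequence converges weakly to it by the first fact. So $\mathfrak X$ is reflexive. ∎

### Proof of (iii)

Fix an odd $j\ge3$, and put $N=n_j$. Apply Lemma 3 to tails of $U$ and $V$ to choose pairs $(x_k,f_k)$, $k\le N$, as follows. The vectors satisfy $x_1<\dots<x_N$, with $x_k\in U$ for even $k$ and $x_k\in V$ for odd $k$. The $k$th pair is obtained for the even integer
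$$j_k=\sigma(j,f_1,\dots,f_{k-1}).$$
Let $u$ be the sum of the even-indexed $x_k$, and $v$ the sum of the odd-indexed ones. By the odd rule, $m_j^{-1}\sum f_k\in G$. Hence
$$\|u+v\|\ge\frac N{18m_j}.$$

We apply Lemma 1 to $y_k=(-1)^kx_k$, with $\theta=1/m_{j+1}$. We must check its hypothesis.

Suppose first that $g$ has type $i>j$. The $j_k$ are distinct and greater than $j$, so Lemma 3 gives $|g(y_J)|\le1+\theta|J|$.

Suppose next that $g$ has type $j$. Write $g=\pm m_j^{-1}I(g_1+\dots+g_N)$, where $g_l$, and hence $Ig_l$, has type $i_l=\sigma(j,g_1,\dots,g_{l-1})$. Let $r$ be the length of the longest common initial segment of $(g_l)$ and $(f_l)$. Since $\sigma$ is injective, $i_l=j_k$ only when $l=k\le r+1$. We split the terms $(Ig_l)(y_k)$, for $l\le N$ and $k\in J$, into three groups.

* Each term with $i_l\ne j_k$ has modulus at most $N^{-2}$, by Lemma 3. These terms contribute at most $1$.
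* The term with $l=k=r+1$, if present, contributes at most $1$.
* The terms with $l=k\le r$ equal $(-1)^k(If_k)(x_k)$. Those with $\operatorname{ran}x_k\subset I$ form an alternating sum of modulus at most $1/18$. At most two others are nonzero. These terms contribute at most $3$.

Thus
$$|g(y_J)|\le5/m_j\le1.\tag{11}$$
Lemma 1 now gives
$$\|u-v\|\le\frac{3N}{m_j^2}\le\frac{54}{m_j}\|u+v\|.$$
Taking $j$ large proves (iii). ∎

## 4. Proof of the Theorem

Replacing $X$ by $X\oplus\ell_2$, we may assume that $X$ is infinite-dimensional.

**(a)** Let $K$ be $B_X$ with its weak topology, which is compact and metrizable. Let $E_1=X^*\subset C(K)$. Proposition A gives reflexive function spaces
$$E_1\subset E_2\subset E_3\subset\cdots$$
whose restriction maps $Q_n:E_{n+1}^*\to E_n^*$ are strictly singular. Multiply their norms by constants so that $\|g\|_\infty\le2^{-n}\|g\|_{E_n}$. Let $\mathfrak X$ be the sum of the spaces $X_n=E_n^*$ given by Proposition B, and define
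$$Z=\{z\in\mathfrak X:\ z(n)=Q_nz(n+1)\ \text{ for all } n\}.$$
This is a closed subspace of $\mathfrak X$, so it is separable and reflexive.

*The space $X$ is a quotient of $Z$.* A measure $\mu$ on $K$ has norm at most $2^{-n}\|\mu\|$ in $X_n$. Hence $(\mu,\mu,\dots)\in Z$, by (i). For $x\in B_X$, the bounded operator $z\mapsto z(1)\in X^{**}=X$ maps $(\delta_x,\delta_x,\dots)$ to $x$. So this operator is onto.

*The space $Z$ is HI.* For $z\in Z$, the vector $P_nz$ is a bounded linear function of $z(n)=Q_nz(n+1)$. So $P_n|_Z$ factors through $Q_n$, and is strictly singular.

Let $Y\subset Z$ be an infinite-dimensional closed subspace, and let $0<\varepsilon<1$. For every $n$, the space $Y$ contains unit vectors $y$ with $\|P_ny\|$ arbitrarily small. The usual gliding hump argument therefore gives vectors $y_k\in Y$ and a normalized block sequence $(v_k)$ in $\mathfrak X$ with
$$\sum_k\|y_k-v_k\|<\varepsilon.\tag{12}$$
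By (i), the coefficients of $v=\sum a_kv_k$ satisfy $|a_k|\le\|v\|$. So every $v$ in this block subspace is within $\varepsilon\|v\|$ of a vector of $Y$.

Now let $Y_1,Y_2\subset Z$ be infinite-dimensional closed subspaces, and let $U,V$ be corresponding block subspaces. By (iii), there are $u\in U$ and $v\in V$ with $\|u+v\|=1$ and $\|u-v\|<\varepsilon$. In particular $\|u\|,\|v\|\le1$. Hence there are $z_1\in Y_1$ and $z_2\in Y_2$ with
$$\|z_1-z_2\|\le3\varepsilon,\qquad\|z_1+z_2\|\ge1-2\varepsilon.$$
Since $\varepsilon$ is arbitrary, $Y_1+Y_2$ is not a topological direct sum. So $Z$ is HI.

**(b)** By (a), $X^*$ is a quotient of a separable reflexive HI space $Z$. Then $X=X^{**}$ embeds in $Z^*$. A projection on $Z^*$ with infinite-dimensional range and kernel would have an adjoint of the same kind on $Z^{**}=Z$. So $Z^*$ is indecomposable.

**(c)** In the proof of (a), replace $\mathfrak X$ by the $\ell_p$-sum or the $c_0$-sum of the $X_n$. The space $Z$ is separable, and it is reflexive in the $\ell_p$ case. It still maps onto $X$, and (12) still holds.

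A normalized block sequence in such a sum is isometrically equivalent to the unit vector basis of $\ell_p$ or $c_0$, and its closed span is $1$-complemented. For small $\varepsilon$, the vectors $y_k$ in (12) therefore span a copy of $\ell_p$ or $c_0$ that is complemented in the sum, and hence in $Z$. ∎

## 5. Supplement: a Schauder basis

**Proposition C.** *The HI space in (a) can be chosen to have a bimonotone Schauder basis.*

We run the same proof while keeping a sequence of finite-rank projections bounded. Discretizing the ball and blocking in two directions are ideas from [AR].

*Proof.* Zippin [Z] proved that every separable reflexive space embeds in a reflexive space with a basis. Applying this to $X^*$ and dualizing, we see that $X$ is a quotient of a reflexive space with a basis. So we may assume that $X$ has a normalized monotone basis $(e_i)$.

**The projections.** This time we use the weakly compact set
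$$K=\{x\in B_X:\ e_i^*(x)\in4^{-i}\mathbb Z\ \text{ for all } i\}.$$
Every vector of norm at most $2/3$ is within $1/3$ of $K$. So $X^*$ embeds isomorphically in $C(K)$. By Hahn–Banach, every $x\in X$ is represented on $X^*$ by a measure $\mu_x$ on $K$.

List the finitely supported elements of $K$ as $t_1=0,t_2,\dots$, in nondecreasing order of the index of their last nonzero coordinate. They are dense in $K$, and we use this sequence in Section 2.

For $x\in K$, let $r_k(x)$ be the longest partial sum of the expansion of $x$ that belongs to $\{t_1,\dots,t_k\}$. The maps $r_k$ are locally constant, and
$$r_kr_l=r_{\min(k,l)},\qquad r_k(t_i)\in\{t_1,\dots,t_i\},\qquad\|r_k(x)-x\|\to0.$$
Thus $R_kg=g\circ r_k$ defines a norm-one projection of rank $k$ on $C(K)$. We have $R_kR_l=R_{\min(k,l)}$, and $R_kg\to g$ pointwise. Put $R_0=0$.

**The function spaces.** Call a set *invariant* if every $R_k$ maps it into itself. If $W$ is invariant, then so is $B_{F(W)}$, because $R_k$ does not increase any of the gauges.

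The set $\{R_kx^*:k\ge1,\ x^*\in B_{X^*}\}$ is invariant. It is also relatively weakly compact. Indeed, suppose $x_m^*\to x^*$ weakly. Then $R_{k_m}x_m^*$ tends pointwise to $R_kx^*$ if $k_m=k$ is constant, and to $x^*$ if $k_m\to\infty$. Its closed convex hull $W_1$ contains $B_{X^*}$. We start the construction with $E_1=F(W_1)$.

In Proposition A, if $B_E$ is invariant, then so is each $V_p$. Replacing $g_n$ by $R_kg_n$ then preserves admissibility, leaves $\rho_n$ unchanged, and replaces $f_n$ by $R_kf_n$. So $D$, $W$ and $B_F$ are invariant. By induction, every $B_{E_n}$ is invariant.

For $g\in E_n$, it follows that $R_kg\to g$ weakly in $E_n$. So the adjoint projections $S_k$ on $X_n=E_n^*$ have increasing ranges with dense union. They therefore converge strongly to the identity.

**The sum.** Let $R_k$ act coordinatewise on functionals, and $S_k$ coordinatewise on vectors. Choose the countable sets $G_n$ to be invariant. Enlarge the odd rule: whenever it produces $g$, it also produces every $R_kg$, with the same type.

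Then $G$ and each type are invariant. Hence $\|S_k\|\le1$ on $\mathfrak X$, and $S_k$ converges strongly to the identity. Properties (i), (6) and (7) and the closure properties of $G$ still hold. So Lemmas 1–3 and the proof of (ii) are unchanged.

Call a block sequence $(v_i)$ *doubly block* if $v_i=(S_{k_i}-S_{k_{i-1}})v_i$ for some $k_0<k_1<\cdots$. Suppose $U$ and $V$ are spanned by doubly block sequences. In the proof of (iii), we can then choose $x_1,\dots,x_N$ to be doubly block. For every $k$ and $J$, this gives
$$S_ky_J=y_{J'}+w,$$
where $J'$ is an interval and $\|w\|\le1$. By (11), the new functionals $R_kg$ of type $j$ satisfy
$$|(R_kg)(y_J)|=|g(S_ky_J)|\le2.$$
So Lemma 1 still applies, and (iii) holds for such $U,V$.

**The inverse limit.** Define $Z$ as before. The operator $z\mapsto z(1)|_{X^*}$ maps $(\mu_x,\mu_x,\dots)$ to $x$, so it maps $Z$ onto $X$.

An element $z\in Z$ can be viewed as a linear functional on $\bigcup_nE_n$, and then $S_kz=z\circ R_k$. Hence $S_kZ\subset Z$, and $S_k-S_{k-1}$ has rank at most one on $Z$. The nonzero ranges of these differences give a Schauder basis of $Z$. It is bimonotone for the equivalent norm $\sup_{k<l}\|(S_l-S_k)z\|$.

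Finally, let $Y\subset Z$ be an infinite-dimensional closed subspace. For all $k$ and $n$, the space $Y\cap\ker S_k$ is infinite-dimensional, so it contains a unit vector $y$ with $\|P_ny\|$ as small as we like. Such a $y$ is close to $(S_{k'}-S_k)(P_{n'}-P_n)y$ for large $k',n'$. So the sequence $(v_k)$ in (12) can be chosen doubly block, and the argument of Section 4 shows that $Z$ is HI. ∎
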